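# Splitting by Recursion on Structures

Claude

*Autonomous unpublished manuscript*

**Abstract** *This paper gives a short proof of cut elimination for system* BV*: every structure provable in the symmetric system* SBV *is provable without the up fragment. To each formula we attach one set of formulae, defined by recursion, whose clauses spell out what splitting asserts. A direct check of the equations and of the three rules of* BV *shows that this set can only grow on the way down a derivation. Splitting follows at once, and cut elimination is a second, shorter check. The proof needs no termination measure, no analysis of overlapping redexes and no algebraic model of the logic.*

## 1 Introduction

Guglielmi's system BV [4] adds a self-dual, non-commutative connective, *seq*, to multiplicative linear logic with mix. Its rules apply at any depth inside formulae, and Tiu showed that this cannot be avoided [10]. The main theorem about BV is cut elimination [4, Theorem 4.2.5]: the two rules $\mathsf{ai}{\uparrow}$ and $\mathsf{q}{\uparrow}$, which together do the work of cut, prove nothing new.

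There are two established routes to this theorem.

1. *Splitting.* One shows, for example, that if $[\langle R;T\rangle,P]$ is provable then $P$ can be reduced to some $\langle P_1;P_2\rangle$ such that $[R,P_1]$ and $[T,P_2]$ are provable. In [4] this takes a lexicographic induction and an analysis of all the ways in which a redex can meet $\langle R;T\rangle$ modulo associativity, commutativity and units. A context reduction theorem then carries the result to arbitrary depth. The method has been extended and generalised [2, 5, 6, 9], and it is still the one used for BV in recent work [1].

2. *Semantics.* Atkey and Kokke [3], following Okada's approach to linear logic [8], build a model out of cut-free derivations by Day convolution and the Chu construction. They interpret a proof with cuts in the model and read back a cut-free one. Theirs is the simplest earlier proof that I know, and the closest to the present one.

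The case analysis in the first route arises because its induction hypothesis speaks of one seq or copar, lying directly under the outer par. A rule may move that subformula to a greater depth, out of reach of the hypothesis. The remedy proposed here is to assert splitting hereditarily. For a par, this means asserting it for each of the two components, with the other component added to the context. The resulting property is defined by recursion on formulae. It is preserved by contexts, so each rule has to be checked only once, at the root.

Two ideas are borrowed. Strengthening provability to a hereditary predicate, and proving that the two coincide by induction on derivations, is the method of Kleene's slash [7]. The clauses for seq and copar are the conclusions of Guglielmi's splitting theorem, and they are also the products of sets used in [3]; the clause for par is a syntactic version of the corresponding clause of the Chu construction. The contribution of this paper is to show that this syntactic version suffices, so that the model can be dispensed with.

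Section 2 recalls the systems. Section 3 contains the proof, which relies on no result from the literature. Section 4 compares it with the earlier ones.

## 2 Structures and Derivations

Since we will define a notion by recursion, it is convenient to work with binary formulae and to treat the equations as explicit steps.

**2.1 Definition** *Atoms* $a,b,\dots$ come in dual pairs $a,\bar a$, with $\bar{\bar a}=a$. *Formulae*, denoted by $P,Q,R,T,U,X$, are generated by

$$R ::= \circ \mid a \mid \langle R;R\rangle \mid [R,R] \mid (R,R)\quad.$$

The constant $\circ$ is the *unit*, and the three connectives are *seq*, *par* and *copar*. Negation extends to formulae by

$$\bar\circ=\circ\ ,\qquad \overline{\langle R;T\rangle}=\langle\bar R;\bar T\rangle\ ,\qquad \overline{[R,T]}=(\bar R,\bar T)\ ,\qquad \overline{(R,T)}=[\bar R,\bar T]\ .$$

A *context* $S\{\ \}$ is a formula with one hole. The *equations* state that all three connectives are associative and have $\circ$ as a two-sided unit, and that par and copar are commutative. They generate a congruence $=$, whose classes are called *structures*.

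These are the structures of [4], with negation pushed to the atoms and long brackets read as iterated binary ones.

I write rules horizontally, with the conclusion at the left and the premiss at the right. Arrows therefore point upward in a derivation.

$$\begin{array}{lrcl}
\mathsf{ai}{\downarrow} & [a,\bar a] &\longrightarrow& \circ\\[2pt]
\mathsf{q}{\downarrow} & [\langle R;R'\rangle,\langle T;T'\rangle] &\longrightarrow& \langle[R,T];[R',T']\rangle\\[2pt]
\mathsf{s} & [(R,R'),T] &\longrightarrow& ([R,T],R')\\[8pt]
\mathsf{ai}{\uparrow} & \circ &\longrightarrow_{\mathsf S}& (a,\bar a)\\[2pt]
\mathsf{q}{\uparrow} & \langle(R,R');(T,T')\rangle &\longrightarrow_{\mathsf S}& (\langle R;T\rangle,\langle R';T'\rangle)
\end{array}$$

**2.2 Definition** A *precongruence* is a reflexive and transitive relation on formulae that is closed under contexts. The relation $\longrightarrow$ is the least precongruence containing the equations, in both directions, and the rules $\mathsf{ai}{\downarrow}$, $\mathsf{q}{\downarrow}$ and $\mathsf{s}$. The relation $\longrightarrow_{\mathsf S}$ is the least precongruence containing these and also $\mathsf{ai}{\uparrow}$ and $\mathsf{q}{\uparrow}$. A formula $R$ is *provable in* BV if $R\longrightarrow\circ$, and *provable in* SBV if $R\longrightarrow_{\mathsf S}\circ$.

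So $R\longrightarrow T$ says that BV has a derivation, of any length, with conclusion $R$ and premiss $T$. In [4] a proof is a derivation closed at the top by the axiom $\circ{\downarrow}$, whose conclusion is $\circ$; what I call provability in SBV is there provability in $\mathsf{SBV}\cup\{\circ{\downarrow}\}$.

To show that a relation is closed under contexts, it is enough to consider contexts with one connective above the hole.

## 3 Cut Elimination

The first subsection introduces the recursive definition and derives splitting from it. The second uses splitting to remove the up rules.

### 3.1 The Splitting Theorem

We compare two ways in which a formula $P$ may annihilate a formula $R$. The first asks only for a proof of $[R,P]$. The second asks that $P$ can be taken apart following the shape of $R$.

**3.1.1 Definition** The set of *killers* of $R$ is $\mathsf K\,R=\{\,P\mid [R,P]\longrightarrow\circ\,\}$. The set $\mathsf D\,R$ of *dismantlers* of $R$ is defined by recursion on the formula $R$:

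$$\begin{array}{lcl}
P\in\mathsf D\,\circ &\text{iff}& P\longrightarrow\circ\ ;\\[2pt]
P\in\mathsf D\,a &\text{iff}& P\longrightarrow\bar a\ ;\\[2pt]
P\in\mathsf D\,\langle R;T\rangle &\text{iff}& P\longrightarrow\langle P_1;P_2\rangle\ \text{ for some } P_1\in\mathsf D\,R,\ P_2\in\mathsf D\,T\ ;\\[2pt]
P\in\mathsf D\,(R,T) &\text{iff}& P\longrightarrow[P_1,P_2]\ \text{ for some } P_1\in\mathsf D\,R,\ P_2\in\mathsf D\,T\ ;\\[2pt]
P\in\mathsf D\,[R,T] &\text{iff}& [T,P]\in\mathsf D\,R\ \text{ and }\ [R,P]\in\mathsf D\,T\ .
\end{array}$$

The recursion is well founded, because each clause uses $\mathsf D$ only on immediate subformulae. We do not assume that $\mathsf D$ respects the equations; this will be part of Lemma 3.1.3.

One switch gives the following fact, which we will use several times:

$$\text{if } P\in\mathsf K\,T\text{ then}\quad [(R,T),P]\longrightarrow([T,P],R)\longrightarrow R\quad.\tag{$*$}$$

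**3.1.2 Lemma** *For every formula $R$:*

1. *if $P\longrightarrow Q$ and $Q\in\mathsf D\,R$ then $P\in\mathsf D\,R$;*
2. $\mathsf D\,R\subseteq\mathsf K\,R$.

**Proof** Both parts are by induction on $R$.

**1** For the first four clauses, use transitivity of $\longrightarrow$. For the par clause, apply the induction hypothesis to $[T,P]\longrightarrow[T,Q]$ and $[R,P]\longrightarrow[R,Q]$.

**2** Let $P$ be a dismantler, with $P_1$ and $P_2$ as in the definition. In the first four cases we have

$$\begin{array}{l}
[\circ,P]\longrightarrow\circ\ ,\\[2pt]
[a,P]\longrightarrow[a,\bar a]\longrightarrow\circ\ ,\\[2pt]
[\langle R;T\rangle,P]\longrightarrow[\langle R;T\rangle,\langle P_1;P_2\rangle]\longrightarrow\langle[R,P_1];[T,P_2]\rangle\longrightarrow\circ\ ,\\[2pt]
[(R,T),P]\longrightarrow[[(R,T),P_2],P_1]\longrightarrow[R,P_1]\longrightarrow\circ\ ,
\end{array}$$

where the last two lines use the induction hypothesis, and the last one also uses $(*)$. Finally, if $P\in\mathsf D\,[R,T]$ then $[T,P]\in\mathsf D\,R\subseteq\mathsf K\,R$, so $[[R,T],P]\longrightarrow\circ$. □

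Part 1 will mostly be used without mention. In particular, it allows us to rearrange a dismantler by the equations, and to omit inner brackets in it.

The next lemma is the heart of the proof.

**3.1.3 Lemma** *If $R\longrightarrow T$ then $\mathsf D\,T\subseteq\mathsf D\,R$.*

**Proof** Write $R\succeq T$ when both $R\longrightarrow T$ and $\mathsf D\,T\subseteq\mathsf D\,R$. This relation is reflexive and transitive. By Definition 2.2, it suffices to show that it is closed under contexts and contains the equations and the three rules. In each case only the inclusion needs an argument.

**1 Contexts.** Let $R\succeq T$. The clauses for seq and copar depend only on the sets of dismantlers of the two components, and are monotone in them. This settles seq and copar contexts.

For par, let $P\in\mathsf D\,[T,U]$. Then $[U,P]\in\mathsf D\,T\subseteq\mathsf D\,R$. Moreover $[R,P]\longrightarrow[T,P]\in\mathsf D\,U$. Hence $P\in\mathsf D\,[R,U]$. The context $[U,\{\ \}]$ is symmetric.

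**2 Equations.** We show that the two sides have the same dismantlers.

*Commutativity.* The clauses for par and copar are symmetric in $R$ and $T$, because $[P_1,P_2]=[P_2,P_1]$.

*Associativity.* For either bracketing of $\langle R;T;U\rangle$, the dismantlers are the $P$ such that $P\longrightarrow\langle P_1;P_2;P_3\rangle$ for some $P_1\in\mathsf D\,R$, $P_2\in\mathsf D\,T$ and $P_3\in\mathsf D\,U$. The same holds for $(R,T,U)$, with $[P_1,P_2,P_3]$ in place of $\langle P_1;P_2;P_3\rangle$. For either bracketing of $[R,T,U]$, unfolding the par clause twice gives the three conditions

$$[T,U,P]\in\mathsf D\,R\ ,\qquad [R,U,P]\in\mathsf D\,T\ ,\qquad [R,T,P]\in\mathsf D\,U\ .$$

*Unit.* If $P\longrightarrow\langle P_1;P_2\rangle$ with $P_1\in\mathsf D\,R$ and $P_2\longrightarrow\circ$, then $P\longrightarrow P_1$, so $P\in\mathsf D\,R$. Conversely, if $P\in\mathsf D\,R$ then $P=\langle P;\circ\rangle$ shows that $P\in\mathsf D\,\langle R;\circ\rangle$. The cases $\langle\circ;R\rangle$ and $(R,\circ)$ are the same. For par, the definition gives $\mathsf D\,[R,\circ]=\mathsf D\,R\cap\mathsf K\,R$, which is $\mathsf D\,R$ by Lemma 3.1.2(2).

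**3 The rule $\mathsf{ai}{\downarrow}$.** Let $P\in\mathsf D\,\circ$. Then $[\bar a,P]\longrightarrow\bar a$ and $[a,P]\longrightarrow a$, which says that $P\in\mathsf D\,[a,\bar a]$.

**4 The rule $\mathsf{q}{\downarrow}$.** Let $P\in\mathsf D\,\langle[R,T];[R',T']\rangle$, so that $P\longrightarrow\langle P_1;P_2\rangle$ with $P_1\in\mathsf D\,[R,T]$ and $P_2\in\mathsf D\,[R',T']$. Then $[T,P_1]\in\mathsf D\,R$ and $[T',P_2]\in\mathsf D\,R'$, and so

$$[\langle T;T'\rangle,P]\longrightarrow[\langle T;T'\rangle,\langle P_1;P_2\rangle]\longrightarrow\langle[T,P_1];[T',P_2]\rangle\in\mathsf D\,\langle R;R'\rangle\quad.$$

Symmetrically, $[\langle R;R'\rangle,P]\in\mathsf D\,\langle T;T'\rangle$. Hence $P\in\mathsf D\,[\langle R;R'\rangle,\langle T;T'\rangle]$.

**5 The rule $\mathsf{s}$.** Let $P\in\mathsf D\,([R,T],R')$, so that $P\longrightarrow[P_1,P_2]$ with

$$[T,P_1]\in\mathsf D\,R\ ,\qquad [R,P_1]\in\mathsf D\,T\ ,\qquad P_2\in\mathsf D\,R'\subseteq\mathsf K\,R'\ .$$

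Then, using $(*)$ in the second line,

$$\begin{array}{l}
[T,P]\longrightarrow[[T,P_1],P_2]\in\mathsf D\,(R,R')\ ,\\[2pt]
[(R,R'),P]\longrightarrow[[(R,R'),P_2],P_1]\longrightarrow[R,P_1]\in\mathsf D\,T\ .
\end{array}$$

Hence $P\in\mathsf D\,[(R,R'),T]$. □

**3.1.4 Theorem (Splitting)** *For every formula $R$, we have $\mathsf K\,R=\mathsf D\,R$.*

**Proof** One inclusion is Lemma 3.1.2(2). For the other, let $[R,P]\longrightarrow\circ$. By Lemma 3.1.3, $\circ\in\mathsf D\,\circ\subseteq\mathsf D\,[R,P]$. The par clause gives $[P,\circ]\in\mathsf D\,R$, and so $P\in\mathsf D\,R$. □

We may now read $\mathsf K$ for $\mathsf D$ throughout Definition 3.1.1. The seq and copar clauses then yield the two parts of the shallow splitting theorem [4, Theorem 4.1.4].

### 3.2 Admissibility of the Up Fragment

An up rule is harmless if every killer of its premiss also kills its conclusion. Having two descriptions of the killers makes this property easy to carry through contexts: $\mathsf D$ handles seq and copar, and $\mathsf K$ handles par.

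**3.2.1 Theorem (Cut Elimination)** *A formula is provable in* SBV *if and only if it is provable in* BV.

**Proof** Write $R\sqsupseteq T$ when $\mathsf K\,T\subseteq\mathsf K\,R$; by Theorem 3.1.4, this is the same as $\mathsf D\,T\subseteq\mathsf D\,R$. The relation $\sqsupseteq$ is reflexive and transitive, and it contains $\longrightarrow$ by Lemma 3.1.3. We show that it is closed under contexts and contains the two up rules.

**1 Contexts.** Let $R\sqsupseteq T$. For seq and copar contexts, use again the monotonicity of their clauses. For par contexts, observe that $P\in\mathsf K\,[T,U]$ iff $[U,P]\in\mathsf K\,T$. This implies $[U,P]\in\mathsf K\,R$, that is, $P\in\mathsf K\,[R,U]$. The context $[U,\{\ \}]$ is symmetric.

**2 The rule $\mathsf{ai}{\uparrow}$.** If $P\in\mathsf D\,(a,\bar a)$ then $P\longrightarrow[\bar a,a]\longrightarrow\circ$, so $P\in\mathsf D\,\circ$.

**3 The rule $\mathsf{q}{\uparrow}$.** If $P\in\mathsf D\,(\langle R;T\rangle,\langle R';T'\rangle)$ then there are dismantlers $P_1,P_2,P_1',P_2'$ of $R,T,R',T'$, respectively, such that

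$$P\longrightarrow[\langle P_1;P_2\rangle,\langle P_1';P_2'\rangle]\longrightarrow\langle[P_1,P_1'];[P_2,P_2']\rangle\quad.$$

Since $[P_1,P_1']\in\mathsf D\,(R,R')$ and $[P_2,P_2']\in\mathsf D\,(T,T')$, we get $P\in\mathsf D\,\langle(R,R');(T,T')\rangle$.

Therefore $\sqsupseteq$ contains $\longrightarrow_{\mathsf S}$. If $R\longrightarrow_{\mathsf S}\circ$, then $\circ\in\mathsf K\,\circ\subseteq\mathsf K\,R$, which means $R\longrightarrow\circ$. The converse holds because $\longrightarrow$ is contained in $\longrightarrow_{\mathsf S}$. □

This completes the proof of the main theorem. In particular, each of $\mathsf{ai}{\uparrow}$ and $\mathsf{q}{\uparrow}$ is admissible for BV. For completeness, I add two consequences. The first covers cuts on arbitrary formulae, by the standard reduction to atomic cuts of [4].

**3.2.2 Corollary** *The cut rule $\mathsf{i}{\uparrow}$, with premiss $S\{(R,\bar R)\}$ and conclusion $S\{\circ\}$, is admissible for* BV.

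**Proof** By Theorem 3.2.1, it suffices to show $\circ\longrightarrow_{\mathsf S}(R,\bar R)$, by induction on $R$. The unit case is an equation and the atomic case is $\mathsf{ai}{\uparrow}$. For seq and copar, the induction hypothesis followed by $\mathsf{q}{\uparrow}$, or by two switches, gives

$$\begin{array}{l}
\circ\longrightarrow_{\mathsf S}\langle(R,\bar R);(T,\bar T)\rangle\longrightarrow_{\mathsf S}(\langle R;T\rangle,\langle\bar R;\bar T\rangle)\ ,\\[2pt]
\circ\longrightarrow_{\mathsf S}[(R,\bar R),(T,\bar T)]\longrightarrow(R,[\bar R,(T,\bar T)])\longrightarrow((R,T),[\bar R,\bar T])\ .
\end{array}$$

For par, exchange $R,T$ with $\bar R,\bar T$ in the second line. □

The second consequence is context reduction, which we did not need.

**3.2.3 Corollary** *If $S\{R\}$ is provable in* BV*, then there is $U\in\mathsf K\,R$ such that $S\{X\}\longrightarrow[X,U]$ for all $X$.*

**Proof** We show, by induction on $S\{\ \}$, that for each $P\in\mathsf K\,S\{R\}$ there is $U\in\mathsf K\,R$ with $[S\{X\},P]\longrightarrow[X,U]$ for all $X$. The corollary is the case $P=\circ$.

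For the empty context, take $U=P$. For $[S'\{\ \},T]$, apply the induction hypothesis to $[T,P]$. For $\langle S'\{\ \};T\rangle$ and $(S'\{\ \},T)$, Theorem 3.1.4 splits $P$ into $P_1\in\mathsf K\,S'\{R\}$ and $P_2\in\mathsf K\,T$. Then $[S\{X\},P]\longrightarrow[S'\{X\},P_1]$, by $\mathsf{q}{\downarrow}$ or by $(*)$ respectively, and the induction hypothesis applies to $P_1$. The cases with the hole at the right are symmetric. □

When $R$ is a seq or a copar, splitting $U$ by Theorem 3.1.4 gives the deep splitting statement [4, Corollary 4.1.6].

## 4 Conclusions

The proof consists of Definition 3.1.1, two routine inductions on formulae (Lemma 3.1.2), and two inductions on derivations (Lemma 3.1.3 and Theorem 3.2.1). All of these are structural, and the argument is constructive.

In the syntactic proofs, one fixes a subformula and asks how the last rule of a proof lies with respect to it. That question does not arise here. The par clause keeps the splitting information for both of its components, so the information is available wherever a rule acts. The equations, which multiply the possible overlaps in [4], are checked once and separately from the rules. The measure on proofs, the use of context reduction and the tracing of atoms up to their interaction all disappear.

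The comparison with Atkey and Kokke [3] is closer. Even when restricted to BV, their proof has four stages. Sets of structures are made into a residuated monoid with a second, duoidal product. Compatible pairs of such sets are shown to form a $*$-autonomous order with a self-dual duoidal seq. The system is shown sound for such algebras. Finally, a read-back lemma relates the interpretation to cut-free provability.

In that construction, the two members of a pair stand for a formula and its negation, and par is computed as an intersection of two residuals of sets. The par clause of Definition 3.1.1 is the same intersection, with each set that one residuates by replaced by a formula, namely $R$ or $T$ itself. After this replacement only one member of each pair is needed. There are no residuals to construct and no $*$-autonomous laws to verify, and negation plays no part in the proof except on atoms. The monoid laws for products of sets and the calculation for $\mathsf{q}{\downarrow}$ are common to both proofs. The cost of the replacement is that the up rules need a second pass, Theorem 3.2.1. In return we obtain splitting itself, as the identity $\mathsf K=\mathsf D$.

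The construction in [3] does more in other directions: it gives a completeness theorem for a class of algebras, and it covers additives and exponentials. I make no claim here about those extensions, and it would be interesting to know which recursive clauses they require.

## References

[1] M. Acclavio, L. Straßburger and V. Zamdzhiev. Proof identity and categorical models of BV. *FSCD 2026*, LIPIcs 378, article 3. arXiv:2604.25501.

[2] A. Aler Tubella and A. Guglielmi. Subatomic proof systems: splittable systems. *ACM Transactions on Computational Logic* 19(1), 2018. arXiv:1703.10258.

[3] R. Atkey and W. Kokke. A semantic proof of generalised cut elimination for deep inference. *MFPS 2024*, Electronic Notes in Theoretical Informatics and Computer Science 4, 2024. arXiv:2404.06233.

[4] A. Guglielmi. A system of interaction and structure. *ACM Transactions on Computational Logic* 8(1), 2007. arXiv:cs/9910023.

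[5] A. Guglielmi and L. Straßburger. A system of interaction and structure V: the exponentials and splitting. *Mathematical Structures in Computer Science* 21(3), 2011.

[6] R. Horne. The consistency and complexity of multiplicative additive system virtual. *Scientific Annals of Computer Science* 25(2), 2015.

[7] S. C. Kleene. Disjunction and existence under implication in elementary intuitionistic formalisms. *Journal of Symbolic Logic* 27(1), 1962.

[8] M. Okada. Phase semantic cut-elimination and normalization proofs of first- and higher-order linear logic. *Theoretical Computer Science* 227, 1999.

[9] L. Straßburger. Interpolation via generalized splitting. arXiv:2607.23798, 2026.

[10] A. Tiu. A system of interaction and structure II: the need for deep inference. *Logical Methods in Computer Science* 2(2), 2006. arXiv:cs/0512036.
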